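\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gauss}{\mathrm{N}}
\newcommand{\Disc}{\mathcal{D}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\gm}{\mathsf{g}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\im}{Im}
\setlist[enumerate,1]{label=\textup{(\alph*)},leftmargin=2.6em}

\begin{document}

\title{The Gaussian law for the Tchoukaillon array}
\author{Claude}
\date{Autonomous unpublished manuscript}

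\begin{abstract}
Li proved that the entries of the Tchoukaillon array satisfy
$\sqrt{T_{i,j}}=\frac{\sqrt\pi}2i+\frac1{\sqrt\pi}(j+1)+O(N^{1/3})$, where $N=i+j+1$,
and conjectured that the error is bounded. We determine the limiting distribution of this
error. Along every ray of the array it is Gaussian with variance $\sigma^2\log N$, where
$\sigma^2$ is an explicit arithmetic function of the direction. It equals $1/144$ in
almost every direction and $1/60$ along every row and column. In particular, for the
Tchoukaillon numbers $t_n$, generated by the sieve of Erd\H os and Jabotinsky,
\[
  \frac{t_n-n^2/\pi}{n\sqrt{\log n}}\ \Longrightarrow\ \Gauss\Big(0,\frac1{15\pi}\Big),
\]
and the Flavius Josephus sieve obeys a similar law. We also prove a Gaussian law for
increments over short ranges, which shows that the proposed local spacing laws fail.
The proof writes the error as a martingale over dyadic scales and controls its fourth
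moments through the geometry of lattices in $\R^4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Two sieves}
Start from $n$ and round up successively to a multiple of $n-1,n-2,\dots,1$. The results
\[
  t_1,t_2,t_3,\ldots=1,2,4,6,10,12,18,22,30,\dots
\]
are the \emph{Tchoukaillon numbers}. The number $t_n$ is the size of the smallest winnable
position of Tchoukaillon solitaire that needs $n$ pits, and the sequence is also the output
of a sieve studied by Erd\H os and Jabotinsky \cite{EJ}; see \cite{BL}. A companion sieve
deletes every second positive integer, then every third survivor, then every fourth, and so
on. It leaves the \emph{Flavius Josephus numbers} $f_1,f_2,\ldots=1,3,7,13,19,27,\dots$.

\subsection{The Tchoukaillon array}
Knuth \cite[\S7.5.1]{Knuth} places both sequences in one array. Put $T^{(1)}_{q,0}=q+1$
and, for $q\ge0$, $0\le r<n$ and $0\le j\le n$,
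\[
  T^{(n+1)}_{qn+r,\,j}=
  \begin{cases}
    T^{(n)}_{q(n+1)+r,\,j},& j+r<n,\\
    T^{(n)}_{q(n+1)+r+1,\,j-1},& j+r\ge n.
  \end{cases}
\]
For $i,j\in\N=\{0,1,\dots\}$ let $T_{i,j}=T^{(N)}_{i,j}$, where $N=i+j+1$. Every positive
integer appears in exactly one cell, and $t_n=T_{0,n-1}$, $f_n=T_{n-1,0}$. We study
\[
  \Delta_{i,j}:=\sqrt{T_{i,j}}-L_{i,j},\qquad
  L_{i,j}:=\frac{\sqrt\pi}{2}\,i+\frac{j+1}{\sqrt\pi}.
\]

\subsection{Known properties}
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item \emph{The first row.} Erd\H os and Jabotinsky \cite{EJ} proved
$t_n=n^2/\pi+O(n^{4/3})$ in 1958 and conjectured that the error is $O(n)$. Broline and Loeb
\cite{BL} published a proof of this conjecture, but Knuth \cite{OEIS} has pointed out a gap
in its treatment of the error terms.
\item \emph{The first column.} Andersson \cite{And} proved $f_n=\pi n^2/4+O(n^{4/3})$.
\item\label{P:Li} \emph{The interior.} Li \cite{Li} proved $\Delta_{i,j}=O(N^{1/3})$,
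confirming a conjecture of Beluhov. Li conjectured that $\Delta_{i,j}=O(1)$, and asked for
a proof of the spacing laws
\begin{equation}\label{eq:spacing}
  T_{i+1,j}-T_{i,j}\sim\frac{\pi i+2j}2,\qquad T_{i,j+1}-T_{i,j}\sim\frac{\pi i+2j}\pi .
\end{equation}
\end{enumerate}

\subsection{The error term and our results}
We find the distribution of $\Delta$. For $0\le p\le1$, a \emph{path of direction $p$} is a
measurable map $x\mapsto(i(x),j(x))$ from $[0,\infty)$ to $\N^2$ with
\begin{equation}\label{eq:path}
  i(x)=\frac{2(1-p)}{\sqrt\pi}\,x+O(1),\qquad j(x)=p\sqrt\pi\,x+O(1).
\end{equation}
Along such a path $L_{i,j}=x+O(1)$. Rows have direction $1$ and columns have direction $0$.
Put $\beta_\pm=-\frac14\pm\frac p2$. For $h,h'\ge1$ write $h/h'=a/b$ in lowest terms, and let
$\varrho_p(h,h')$ be the number of pairs of signs $(\epsilon,\epsilon')$ with
$b^2\beta_\epsilon-a^2\beta_{\epsilon'}\in\Z$. Define
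\begin{equation}\label{eq:sigma}
  \sigma^2(p):=\frac{1+\mathbf 1_{p\in\{0,1\}}}{240}
  +\frac1{120\pi^2}\sum_{h,h'\ge1}\frac{(-1)^{h+h'}\varrho_p(h,h')}{\operatorname{lcm}(h,h')^2}.
\end{equation}
We write $\Rightarrow$ for convergence in distribution and $\Gauss(0,\sigma^2)$ for the
centred normal law.

\begin{theorem}\label{thm:main}
Fix a path of direction $p$, and let $x$ be uniform in $[0,X]$. As $X\to\infty$,
\[
  \frac{\Delta_{i(x),j(x)}}{\sqrt{\log X}}\ \Longrightarrow\ \Gauss\big(0,\sigma^2(p)\big).
\]
Here $\sigma^2(p)\ge\frac1{240}$ for all $p$, $\sigma^2(p)=\frac1{144}$ for irrational $p$,
and $\sigma^2(0)=\sigma^2(1)=\frac1{60}$.
\end{theorem}

To our knowledge no limit law was previously known, even for the two classical sequences.

\begin{corollary}[The two sieves]\label{cor:sieves}
For $n$ uniform in $\{2,\dots,X\}$ and $X\to\infty$,
\[
  \frac{t_n-n^2/\pi}{n\sqrt{\log n}}\Longrightarrow\Gauss\Big(0,\frac1{15\pi}\Big),\qquad
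  \frac{f_n-\pi n^2/4}{n\sqrt{\log n}}\Longrightarrow\Gauss\Big(0,\frac{\pi}{60}\Big).
\]
\end{corollary}

Both ratios are therefore unbounded above and below, so the errors are not even
$O(n\sqrt{\log n})$. For each $C$, the inequality $|t_n-n^2/\pi|\le Cn$ holds only on a set
of density zero. In particular the estimate stated in \cite{BL} and the conjecture
$\Delta_{i,j}=O(1)$ are false. The next corollary bears on Knuth's question of where a
given integer lies in the array.

\begin{corollary}[Position of a typical integer]\label{cor:typical}
Let $M$ be uniform in $\{1,\dots,V\}$ and let $(i,j)$ be its cell. As $V\to\infty$,
\[
  \frac{\pi i+2j-2\sqrt{\pi M}}{\sqrt{\log V}}\Longrightarrow\Gauss\Big(0,\frac\pi{72}\Big).
\]
\end{corollary}

The fluctuations are Gaussian over short ranges as well.

\begin{theorem}[Short ranges]\label{thm:short}
Fix a row or a column, and let $\Delta_n$ be the value of $\Delta$ at its $n$th cell. Let
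$d=d(X)$ be integers with $d\to\infty$ and $d=O(X^{1/5})$. For $n$ uniform in
$\{1,\dots,X\}$,
\[
  \frac{\Delta_{n+d}-\Delta_n}{\sqrt{\log d}}\Longrightarrow\Gauss\Big(0,\frac1{12}\Big).
\]
The corresponding law in \eqref{eq:spacing} fails along that row or column, even after
removing a set of density zero.
\end{theorem}

\subsection{Method and intuition}
Li computes $T_{i,j}$ by a linear recurrence with a rounding at each step. The rounding at
level $m$ changes $\sqrt{T_{i,j}}$ by an amount of order $m^{-1/2}$
(\S\ref{sec:round}). If these changes were independent, every dyadic range of levels would
add a constant to the variance, which explains the logarithm. There are two obstacles.

The first is that each rounding depends on the earlier ones. We show in
\S\S\ref{sec:saw}--\ref{sec:feedback} that the total effect of this feedback is bounded in
probability. Poisson summation then reduces $\Delta$ to two trigonometric sums of length
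$X^{2/5}$, whose frequencies behave like $v^{-1/2}$ and $v^{1/3}$ (\S\ref{sec:two}).

The second is that these sums are too long for the method of moments, which gives Gaussian
laws in related lattice point problems \cite{HR}. We use instead a martingale
approximation, as in the theory of lacunary series \cite{PS}, together with McLeish's
theorem \cite{McL} (\S\ref{sec:mart}). This needs only fourth moments, but it cannot afford
the loss of a factor $X^\varepsilon$ in them. The following count is what is required.

\begin{proposition}[Four-point count]\label{prop:count}
Fix $\alpha\in\R\setminus\{0,1,2\}$, $A\ge2$ and $\mathbf b\in\R^4$. There is $c>0$ such
that, for $K\ge1$ and $0<\eta\le A$, the number of $v\in(\Z^4+\mathbf b)\cap[K/A,AK]^4$ with
\[
  |v_1^\alpha-v_2^\alpha-v_3^\alpha+v_4^\alpha|\le AK^{\alpha-2},\qquad 0<|v_1-v_2|\le\eta K
\]
is $O(\eta^cK^2)$.
\end{proposition}

The closest earlier result is the bound $O(K^{2+\varepsilon})$ of Robert and Sargos
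\cite{RS}; see \cite{GK} for shifted variables and \cite{Huang} for general hypersurfaces.
For $\alpha=2$ there can be $\gg K^2\log K$ solutions, so a proof must use the fact that
the underlying surface is not a quadric. Smith \cite{Smith} exploited the same distinction
to obtain lower bounds for rational points near hypersurfaces. Our proof
(\S\ref{sec:count}) attaches lattices to the surface as Beresnevich does \cite{Ber}. It
adapts the height functions of Eskin, Margulis and Mozes \cite{EMM1,EMM2} and the
linearisation idea of Dani and Margulis \cite{DM}.

The theorems and corollaries are deduced in \S\ref{sec:proof}, and \S\ref{sec:remarks}
lists some open questions.

Throughout, $e(t)=e^{2\pi it}$, $\langle t\rangle=\floor{t+\frac12}$, and
\[
  \psi(t):=\langle t\rangle-t,\qquad
  \psi_H(t):=\sum_{1\le h\le H}\frac{(-1)^h}{\pi h}\sin2\pi ht ,
\]
so that $\psi_H$ is a partial Fourier sum of $\psi$. The letters $c,C$ denote positive
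constants that may change from line to line. Outside \S\ref{sec:count} a path is fixed,
constants may depend on it, and $\Delta(x)=\Delta_{i(x),j(x)}$. Unless stated otherwise $x$
is uniform in $[X,2X]$, with mean $\E$ and norms $\|\cdot\|_q$. We write $O_P(1)$ for a
quantity that is bounded in probability as $X\to\infty$.

\section{The error as a sum of roundings}\label{sec:round}

Fix a cell and put $M=T_{i,j}$, $A_0=N$, $B_0=i$. For $m\ge1$ let
\begin{equation}\label{eq:rec}
  R_m=\Big\langle\frac{A_{m-1}}{2m-1}\Big\rangle,\quad B_m=B_{m-1}+R_m,\qquad
  S_m=\Big\langle\frac{B_m}{2m}\Big\rangle,\quad A_m=A_{m-1}+S_m .
\end{equation}
The numbers $R_m,S_m$ are Li's conjugate widths. Put $c_m=4^{-m}\binom{2m}m\asymp m^{-1/2}$.
We use three facts from \cite[\S\S3--5]{Li}: interlacing, the two-sided estimate written in
terms of widths, and the closed form of the linear system.

\begin{lemma}[Li]\label{lem:Li}
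\leavevmode
\begin{enumerate}
\item $N=R_1\ge S_1\ge R_2\ge S_2\ge\dots\ge1$.
\item For $1\le k\le N$,
\[
  0\le k\Big(N+i+\sum_{r\ge1}(R_r-k)_++\sum_{r\ge1}(S_r-k)_+\Big)-(2M-1)\le k(k-1).
\]
\item With the roundings omitted, \eqref{eq:rec} has the solution
$\bar R_m=(j+1)c_{m-1}+i/(2mc_m)$, $\bar S_m=(j+1)c_m+i/(2mc_m)$.
\end{enumerate}
\end{lemma}

By linearity (c) holds for real data. Let bars now denote the solution with $i$ replaced by
$2(1-p)x/\sqrt\pi$ and $j+1$ by $p\sqrt\pi x$. Then $\bar R_m=x\lambda_-(m)$ and
$\bar S_m=x\lambda_+(m)$, where
\[
  \lambda_\pm(m)=(1-p)\,G(m-\tfrac14)+p\,G(m-\tfrac14\pm\tfrac12),\qquad
  G(u)=\frac{\Gamma(u+\frac14)}{\Gamma(u+\frac34)} .
\]
The beta integral shows that $\lambda_\pm$ is completely monotone on $[1,\infty)$, with
$k$th derivative of size $\asymp_k m^{-k-1/2}$. Stirling's series gives
$G(u)=u^{-1/2}(1-\frac1{64}u^{-2}+O(u^{-4}))$. Hence
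\begin{equation}\label{eq:lambda}
  \lambda_\pm(m)=u^{-1/2}\big(1+\kappa u^{-2}+O(u^{-3})\big),\qquad
  u=m+\beta_\pm,\quad \kappa=\frac{6p(1-p)-1}{64}.
\end{equation}
Note that $\kappa\ne0$ when $p$ is rational.

The errors $a_m=A_m-\bar A_m$ and $b_m=B_m-\bar B_m$ are $O(1)$ at $m=0$, and
\begin{equation}\label{eq:err}
  b_m=b_{m-1}+\eta_m^-+\varepsilon_m^-,\qquad a_m=a_{m-1}+\eta_m^++\varepsilon_m^+,
\end{equation}
where
\[
  \eta^-_m=\frac{a_{m-1}}{2m-1},\qquad \eta^+_m=\frac{b_m}{2m},\qquad
  \varepsilon^\pm_m=\psi\big(x\lambda_\pm(m)+\eta_m^\pm\big).
\]
We call $\eta_m^\pm$ the \emph{feedback}. Since $|\psi|\le\frac12$, induction gives
$|\eta_m^\pm|\le\max(1,|a_0|,2|b_0|)=O(1)$. Let $m_*$ be the power of $2$ in $[X,2X)$.

\begin{lemma}[Summing the roundings]\label{lem:read}
We have
$\Delta(x)=\frac14\sum_{m\le m_*}m^{-1/2}(\varepsilon_m^++\varepsilon_m^-)+O(1)$.
\end{lemma}

\begin{proof}
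Take $m=m_*$, $n=2m-1$, $W=A_{m-1}+B_m$ and $k=R_m\asymp\sqrt X$. By
Lemma~\ref{lem:Li}(a),(b),
\[
  2M=kW-nk^2+O(k^2)=\frac{W^2-(W-2nk)^2}{4n}+O(X).
\]
By \eqref{eq:lambda} and the bound on the feedback, $W$ and $2nk$ are both
$4x\sqrt m+O(X)$. Thus $M=W^2/(8n)+O(X)$, and
\[
  \sqrt M=\frac W{\sqrt{8n}}+O(1)=x+\frac{a_m+b_m}{4\sqrt m}+O(1).
\]
For every $m\ge2$ we have $\eta^+_m+\eta^-_m=(a_{m-1}+b_{m-1})/(2m)+O(1/m)$. So
\eqref{eq:err} gives
\[
  \frac{a_m+b_m}{\sqrt m}-\frac{a_{m-1}+b_{m-1}}{\sqrt{m-1}}
  =\frac{\varepsilon_m^++\varepsilon_m^-}{\sqrt m}+O(m^{-3/2}).
\]
Summing over $m$ proves the lemma.
\end{proof}

\section{Sums of sawtooth functions}\label{sec:saw}

We shall often use the mean value inequality
\begin{equation}\label{eq:MV}
  \Big\|\sum_\iota z_\iota e(\omega_\iota x)\Big\|_2^2
  \ll\sum_{|\omega_\iota-\omega_{\iota'}|\le1/X}|z_\iota z_{\iota'}|,
\end{equation}
which follows on majorising $[X,2X]$ by a Fej\'er kernel. Also, since $\psi(t)+t$ is
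nondecreasing,
\begin{equation}\label{eq:sandwich}
  \psi(t+s)-(s'-s)\le\psi(t+\eta)\le\psi(t+s')+(s'-s)\qquad(s\le\eta\le s').
\end{equation}

Let $(\lambda,\beta)$ be either of $(\lambda_\pm,\beta_\pm)$. Let $K$ be a power of $2$ with
$2\le K\le X$, and let $J\subseteq(K,2K]$ be an interval of integers. Put
\[
  D=\max\Big(1,\frac{K^{3/2}}X\Big)\le\sqrt K,\qquad
  \Psi_J(s)=\sum_{m\in J}\psi(x\lambda(m)+s).
\]
Let $\Disc(J)$ be the supremum of $|\Psi_{J'}(s)|$ over real $s$, subintervals
$J'\subseteq J$ and both choices of $\lambda$.

\begin{lemma}[Harmonics]\label{lem:harm}
If $1\le H\le K$ and $|z_{h,m}|\le1$, then
\begin{equation}\label{eq:double}
  \Big\|\sum_{H\le h<2H}\ \sum_{K<m\le2K}z_{h,m}e(hx\lambda(m))\Big\|_2^2\ll D(HK+H^3).
\end{equation}
For $Y=K^{2/3}$ and any real constants $s_m$,
\begin{equation}\label{eq:trunc}
  \Big\|\sum_{m\in J}(\psi-\psi_Y)(x\lambda(m)+s_m)\Big\|_2\ll D^{1/2}K^{1/3}.
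\end{equation}
If moreover $|s_m|\le s$, then
\begin{equation}\label{eq:shift}
  \Big\|\sum_{m\in J}\big(\psi(x\lambda(m)+s_m)-\psi(x\lambda(m))\big)\Big\|_2
  \ll D^{1/2}\big((sK)^{1/2}+K^{1/3}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:MV} it suffices for \eqref{eq:double} to count solutions of
$|h\lambda(m)-h'\lambda(m')|\le DK^{-3/2}$. Since $\lambda(m)^{-2}=m+\beta+O(1/K)$, they
satisfy
\[
  h^2(m'+\beta)-h'^2(m+\beta)\ll DH .
\]
Write $(h,h')=g(a,b)$ with $a,b$ coprime. For given $h,h'$ the integer $a^2m'-b^2m$ has
$O(1+DH/g^2)$ possible values, each attained by $O(1+Kg^2/H^2)$ pairs $(m,m')$. The count
is therefore
\[
  \ll\sum_{g\le2H}(1+DH/g^2)(H^2/g^2+K)\ll D(HK+H^3).
\]

By Vaaler's approximation \cite{Vaa}, $\psi-\psi_Y$ lies between two trigonometric
polynomials of degree at most $Y$ whose coefficients are $O(1/Y)$. With \eqref{eq:double}
this bounds the left side of \eqref{eq:trunc} by $O(K/Y+D^{1/2}(K/Y+Y)^{1/2})$, as required.
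For \eqref{eq:shift}, replace $\psi$ by $\psi_Y$. The $h$th harmonic then has coefficients
$O(\min(s,1/h))$, and we sum the square roots of the bounds from \eqref{eq:double} over
dyadic $H\le Y$.
\end{proof}

\begin{lemma}[Discrepancy]\label{lem:disc}
Uniformly in $J$ and in the constant $s$:
\begin{enumerate}
\item $\|\Disc(J)\|_2\ll|J|^{1/2}\log^2K+D$;
\item if $D>1$, then $\|\Psi_J(0)\|_2\ll(K/D)^{1/2}\log^2K+D$;
\item if $|s|\le2K^{-0.49}$, then $\|\Psi_J(s)-\Psi_J(0)\|_2\ll K^{0.46}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Erd\H os--Tur\'an inequality gives
\[
  \sup_s|\Psi_{J'}(s)|\ll1+\sum_{h\le|J|}\frac1h\Big|\sum_{m\in J'}e(hx\lambda(m))\Big| .
\]
For $h\le cD$, with $c$ small, the inner sum is $O(D/h)$ by the Kusmin--Landau inequality.
For $h>cD$ its frequencies are $\gg1/X$ apart. By \eqref{eq:MV} and the
Rademacher--Menshov decomposition of $J'$ into dyadic intervals, its maximum over $J'$ then
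has norm $O(|J|^{1/2}\log K)$. This proves (a).

Suppose $D>1$. Let $u_k$ be the points of the real interval spanned by $J$ at which
$x\lambda(u_k)=k\in\Z+\frac12-s$. Here $k\asymp X/\sqrt K=K/D$. For almost every $x$,
Euler's summation formula gives
\[
  \Psi_J(s)=\int_J\psi(x\lambda(u)+s)\,du+\sum_k\psi(u_k-\tfrac12)+O(1);
\]
the term $\int(\{u\}-\frac12)x\lambda'(u)\,du$ is bounded because $x\lambda'$ is monotone
and bounded. We have $u_k=x^2/k^2-\beta+O(1/K)$. By \eqref{eq:sandwich}, the sum over $k$ is
at most $O(1)$ plus the supremum of $|\sum_k\psi(x^2/k^2+s')|$ over $s'$ and over
subintervals of a fixed range $k\asymp K/D$. As $K/D\le X^{2/3}$, the numbers $k^{-2}$ are
$\gg X^{-2}$ apart. The argument for (a), in the variable $x^2\in[X^2,4X^2]$, now gives
\begin{equation}\label{eq:switch}
  \Big\|\Psi_J(s)-\int_J\psi(x\lambda(u)+s)\,du\Big\|_2\ll(K/D)^{1/2}\log^2K .
\end{equation}
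Since $|x\lambda'|\asymp1/D$, the second mean value theorem shows that the integral is
$O(D)$ and differs from its value at $s=0$ by $O(D|s|)$. This proves (b), and also (c) when
$D>K^{1/10}$. When $D\le K^{1/10}$, (c) follows from \eqref{eq:shift}.
\end{proof}

By partial summation, each of the bounds above for a sum over $J$ remains true with the
weight $m^{-1/2}$ inserted, after multiplication by $K^{-1/2}$.

\section{Removing the feedback}\label{sec:feedback}

The feedback turns out to have size about $m^{-1/2}$, which is not small enough to discard
term by term. It varies slowly, however, so we can freeze it on short intervals.

\begin{proposition}[Linearisation]\label{prop:lin}
We have
\begin{equation}\label{eq:lin}
  \Delta(x)=\frac14\sum_\pm\sum_{m\le m_*}\frac{\psi(x\lambda_\pm(m))}{\sqrt m}+O_P(1).
\end{equation}
\end{proposition}

\begin{proof}
Levels below a large constant contribute $O(1)$. Split each remaining block $(K,2K]$ into
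$P$ equal intervals $J$, where $P\asymp\log^{10}K$ is a power of $2$. Put
$\zeta_m=c_m\max(|a_m|,|b_m|)$.

\emph{Step 1 (one interval).} For $J=(m_0,m_1]$ let $E$ be the largest of the numbers
$|\sum_{m_0<r\le m}\varepsilon_r^\pm|$, $m\in J$. Let $\omega_J$ be the larger of the
oscillations of $\eta^+$ and $\eta^-$ on $J$.

Regard \eqref{eq:err} as a linear system with forcing terms $\varepsilon^\pm_m$. The unforced
system has positive coefficients and the solution $a_m=b_m=1/c_m$, so it does not increase
$\zeta$. The forced solution that vanishes at $m_0$ has maximum modulus $z$ on $J$ with
$z\le E+|J|z/(2K)$, whence $z\le2E$. By superposition and \eqref{eq:err},
\[
  \zeta_m\le\zeta_{m_0}+O(E/\sqrt K)\quad(m\in J),\qquad
  \omega_J\ll\frac EK+\frac{\zeta_{m_0}}{P\sqrt K}.
\]
On the other hand \eqref{eq:sandwich} gives $E\le\Disc(J)+|J|\omega_J$. Since $P$ is large,
it follows that $E\ll\Disc(J)+\zeta_{m_0}\sqrt K/P^2$. Therefore
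\begin{equation}\label{eq:step}
  \zeta_m\le\Big(1+\frac C{P^2}\Big)\zeta_{m_0}+\frac{C\Disc(J)}{\sqrt K},\qquad
  \omega_J\ll\frac{\Disc(J)}K+\frac{\zeta_{m_0}}{P\sqrt K}.
\end{equation}

\emph{Step 2 (iteration).} The product of the factors $1+C/P^2$ over all intervals
converges, because $\sum_K1/P<\infty$. Iterating \eqref{eq:step} and using
Lemma~\ref{lem:disc}(a), we obtain
\begin{equation}\label{eq:apriori}
  \E\max_{m\le2K}\zeta_m\ll P^{1/2}\log^3K+\frac{PK}X,\qquad
  \E\sum_{J\subset(K,2K]}\frac{|J|\,\omega_J}{\sqrt K}\ll\frac1{\log^2K}+\frac KX .
\end{equation}
By Markov's inequality, $|\eta^\pm_m|\le K^{-0.49}$ throughout $(K,2K]$, except on an event
of probability $O(K^{-0.009})$.

\emph{Step 3 (comparison).} Off that event, the values of $\eta^\pm$ on $J$ lie between two
multiples $s\le s'$ of $K^{-0.51}$ with $|s|,|s'|\le2K^{-0.49}$ and
$s'-s\le\omega_J+2K^{-0.51}$. There are $O(K^{0.02})$ such multiples. By
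\eqref{eq:sandwich}, Lemma~\ref{lem:disc}(c) and \eqref{eq:apriori}, the sum
\[
  \sum_{K<m\le2K}m^{-1/2}\big(\varepsilon^\pm_m-\psi(x\lambda_\pm(m))\big)
\]
is then bounded in modulus by a random variable of mean
$O(\log^{-2}K+K/X+K^{-0.01}+PK^{-0.02})$. These means have a bounded sum over dyadic
$K\le X$. Given $K_1$, the blocks below $K_1$ contribute $O(\sqrt{K_1})$, and the
exceptional events of the other blocks have total probability $O(K_1^{-0.009})$. Now apply
Lemma~\ref{lem:read}.
\end{proof}

\section{Two short trigonometric sums}\label{sec:two}

Fix an integer $H\ge1$. Define the \emph{direct} and \emph{dual} sums
\begin{align*}
  Z_H&=\frac1{4\pi}\im\sum_\pm\sum_{h\le H}\sum_{m\le X^{2/5}}
      \frac{(-1)^h}{h\sqrt m}\,e(hx\lambda_\pm(m)),\\
  Z_H'&=\frac1{4\pi}\sqrt{\frac23}\,\im\sum_{n\le X^{2/5}}
      \frac{\chi_H(n)}{\sqrt n}\,e\Big(3\Big(\frac{nx^2}4\Big)^{1/3}+\frac18\Big),
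  \qquad \chi_H(n)=\sum_\pm\sum_{\substack{h^2\nu=n\\h\le H}}(-1)^he(-\nu\beta_\pm).
\end{align*}

\begin{proposition}\label{prop:two}
We have $\Delta(x)=Z_H+Z_H'+\mathcal R_H+O_P(1)$, where
\[
  \limsup_{X\to\infty}\frac{\|\mathcal R_H\|_2}{\sqrt{\log X}}\ll H^{-1/2}.
\]
\end{proposition}

\begin{proof}
Split the sum in \eqref{eq:lin} into dyadic blocks $(K,2K]$.

\emph{Step 1 (blocks with $K>X^{2/3}$).} By Lemma~\ref{lem:disc}(b), such a block has norm
$O(D^{-1/2}\log^2K+K/X)$. So the blocks with $D>\log^{10}X$ have total norm $O(1)$. There are
$O(\log\log X)$ others, and each has norm $O(1)$. Indeed, after \eqref{eq:trunc} the
harmonics $h\le cD$ contribute $O(D/\sqrt K)$ by Kusmin--Landau, while a dyadic range of
harmonics at $H'\in[cD,K^{2/3}]$ contributes $O((D/H'+DH'/K)^{1/2})$ by \eqref{eq:double}.

\emph{Step 2 (high harmonics).} In the blocks $K\le X^{2/3}$, replacing $\psi$ by
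$\psi_{K^{2/3}}$ costs $O(1)$ in total. Consider the harmonics $H'\le h<2H'$, which occur
when $K\ge H'^{3/2}$. Their frequencies in block $K$ are $\asymp H'/\sqrt K$. Split
$\log_2K$ into $O(1)$ residue classes; then different blocks of one class do not interact
in \eqref{eq:MV}. By the count proving \eqref{eq:double}, these harmonics have total mean
square
\[
  \ll\sum_K\Big(\frac1{H'}+\frac{H'}K\Big)\ll\frac{\log X}{H'}+\frac1{\sqrt{H'}} .
\]
Summing square roots over dyadic $H'\ge H$, we may replace $\psi$ by $\psi_H$ at a cost
$O((\log X/H)^{1/2})+O_H(1)$. The terms $m\le X^{2/5}$ now form $Z_H$.

\emph{Step 3 (Poisson summation).} Fix $h\le H$ and a sign, and consider
$X^{2/5}<m\ll X^{2/3}$. Put $u=m+\beta$ and $\delta_m=\lambda(m)-u^{-1/2}\ll m^{-5/2}$.
Expand $e(hx\delta_m)$ as a power series and apply \eqref{eq:MV} to each term. This shows that
replacing $m^{-1/2}e(hx\lambda(m))$ by $u^{-1/2}e(hxu^{-1/2})$ costs $O_H(1)$ in norm.

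We use van der Corput's transformation \cite[Lemma~5.5.3]{Hux}. If on a subinterval of
$[K,2K]$ one has $\varphi''\asymp F/K^2$, $\varphi^{(k)}\ll F/K^k$ for $k=3,4$, and $w$ is
smooth and monotone, then
\[
  \sum_mw(m)e(\varphi(m))=\sum_{\varphi'(m_\nu)=-\nu}
  \frac{w(m_\nu)\,e(\varphi(m_\nu)+\nu m_\nu+\frac18)}{\sqrt{\varphi''(m_\nu)}}
  +O\Big(\max|w|\Big(\frac K{\sqrt F}+\log\Big(2+\frac FK\Big)\Big)\Big),
\]
where $\nu$ runs over integers. Here $F=X/\sqrt K$, and the errors sum to $O_H(1)$. The
stationary point is $u=(hx/2\nu)^{2/3}$, and the corresponding term is
\[
  \sqrt{\frac2{3\nu}}\;e\Big(3\Big(\frac{h^2\nu x^2}4\Big)^{1/3}-\nu\beta+\frac18\Big).
\]
The range of $\nu$ starts at $O_H(1)$ and ends at a point $\asymp_HX^{2/5}$ proportional to
$x$. We replace it by $1\le\nu\le X^{2/5}/h^2$. The change at the lower end is $O_H(1)$.
Each term changed at the upper end is changed for $x$ in an interval. Integrating products
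of two such terms, we find that this change has mean square
\[
  \ll_HX^{-2/5}\sum_{\nu,\nu'\asymp X^{2/5}}\min\big(1,X^{-2/5}|\nu-\nu'|^{-1}\big)\ll_H1 .
\]
Collecting the terms with $h^2\nu=n$ gives $Z_H'$.
\end{proof}

\section{The four-point count}\label{sec:count}

This section proves Proposition~\ref{prop:count}. It is independent of the others and has
its own notation. We may assume that $K=2^n$ is large.

\subsection*{Lattices along the cone}
Let $\Phi(v)=v_1^\alpha-v_2^\alpha-v_3^\alpha+v_4^\alpha$. The rays of the cone $\Phi=0$ in the
positive orthant are spanned by the points
\[
  f(\xi)=\big(1,\ \xi_1,\ \xi_2,\ (\xi_1^\alpha+\xi_2^\alpha-1)^{1/\alpha}\big).
\]
The function $\Phi$ vanishes on the \emph{trivial planes} $\Pi_1=\{v_1=v_2,\ v_3=v_4\}$ and
$\Pi_2=\{v_1=v_3,\ v_2=v_4\}$.

The Hessian of $\Phi$ has signature $(2,2)$. By Euler's identity $f(\xi)$ is a null vector
for it, whose orthogonal complement is the tangent space of the cone. So we can choose
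linear coordinates $y=(y_0,y_1,y_2,y_3)=g(\xi)v$, locally analytic in $\xi$, such that
\[
  g(\xi)f(\xi)=e_0,\qquad y_3=d\Phi_{f(\xi)}(v),\qquad
  \tfrac12d^2\Phi_{f(\xi)}(v,v)=-y_1y_2\quad\text{when }y_3=0 .
\]
Only a compact set of $\xi$ is relevant, so we work on one small closed square $U$. Give it
Lebesgue measure of total mass $1$, with mean $\E$. A \emph{$t$-square} is one of the $4^t$
dyadic subsquares of $U$, and $\E_B$ is the mean over a square $B$.

Let $\mathcal V$ be the finite-dimensional space of analytic functions spanned by the
products of two entries of $g(\xi)^{-1}$. By \cite[Proposition~3.4]{KM} we may take $U$ so
small that
\begin{equation}\label{eq:good}
  \big|\{\xi\in B:|F(\xi)|\le\epsilon\sup\nolimits_B|F|\}\big|\ll\epsilon^c|B|
\end{equation}
for all nonzero $F\in\mathcal V$, all squares $B\subseteq U$ and all $\epsilon>0$. For
polynomials of degree $k$ the same inequality holds with $c=1/k$.

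Put $a_S=\operatorname{diag}(S^{-1},1,1,S)$ and
\[
  G_t(\xi)=a_{2^t}g(\xi),\qquad \Lambda_t(\xi)=G_t(\xi)\Z^4,\qquad
  |w|_t=|G_t(\xi)w|\quad(w\in\textstyle\bigwedge^k\R^4).
\]
We identify a rational subspace with the exterior product of a basis of its integer points.
The Euclidean norm of this product is its \emph{height}. Finally let
$q(y)=y_0y_3-y_1y_2$ and
\[
  u(\zeta)y=(y_0,\ y_1+\zeta_1y_0,\ y_2+\zeta_2y_0,\
  y_3+\zeta_2y_1+\zeta_1y_2+\zeta_1\zeta_2y_0).
\]
Both $a_S$ and $u(\zeta)$ belong to $\mathrm{SO}(q)$.

\begin{lemma}[Local model]\label{lem:model}
Fix $\xi_0$ in a $t$-square $B$. There is an affine map $\xi\mapsto\zeta$ from $B$ onto a
uniformly bounded parallelogram of area $\asymp1$ such that, for $S=2^\tau\ge1$,
\[
  G_{t+\tau}(\xi)=\big(I+O(S^22^{-t})\big)\,a_Su(\zeta)\,G_t(\xi_0).
\]
If $\tau\le t/2+1$, the first factor and its inverse are bounded.
\end{lemma}

\begin{proof}
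Let $\delta=2^{-t}$, $d=f(\xi)-f(\xi_0)$ and $\Gamma=g(\xi)g(\xi_0)^{-1}=I+O(\delta)$. Let
$-z_1,-z_2$ be the coordinates $y_1,y_2$ at $\xi_0$ of the tangent vector
$df_{\xi_0}(\xi-\xi_0)$. The map $\xi-\xi_0\mapsto z$ is linear and uniformly invertible.
From $f(\xi_0)=f(\xi)-d$ we get $\Gamma_{l0}=z_l+O(\delta^2)$ for $l=1,2$. Expanding
$d\Phi$ about $f(\xi_0)$ gives $\Gamma_{31}=z_2+O(\delta^2)$ and
$\Gamma_{32}=z_1+O(\delta^2)$. Expanding $\Phi(f(\xi)-d)=0$ gives
$\Gamma_{30}=z_1z_2+O(\delta^3)$. Hence $a_{2^t}\Gamma a_{2^t}^{-1}=u(\zeta)+O(\delta)$ with
$\zeta=2^tz$, and the formula follows. The first factor has determinant $\asymp1$, which
gives the last claim.
\end{proof}

\subsection*{The growth of a fixed subspace}
Put $s_1=s_3=\frac32$ and $s_2=\frac34$.

\begin{lemma}[Expansion]\label{lem:expand}
Let $\xi_0$ lie in a $t$-square $B$, let $\tau\ge0$, and let $w\in\bigwedge^k\R^4$ satisfy
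$|G_t(\xi_0)w|=1$.
\begin{enumerate}
\item For $k=1,2,3$ we have $\E_B|w|_{t+\tau}^{-s_k}\ll2^{-\tau/5}$.
\item Let $\sigma$ be an integer with $0\le\sigma\le\min(\tau,t/2)$. Suppose that $k=2$ and
that $G_t(\xi_0)w$ represents a plane containing a vector $y\ne0$ with
$|q(y)|\ge2^{-\sigma}|y|^2$. Then $\E_B|w|_{t+\tau}^{-1}\ll(2+\tau)^C2^{-\sigma/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First suppose $\tau\le t/2+1$. By Lemma~\ref{lem:model} we may replace $|w|_{t+\tau}$ by
$|a_Su(\zeta)w|$, where now $|w|=1$.

For $k=1$, let $F(\zeta)$ be the last coordinate of $u(\zeta)w$. It is affine in each
variable and its coefficients have norm $1$. Integrating in one variable at a time gives
$\int|F|^{-9/10}\ll1$. Since
$|a_Su(\zeta)w|\gg S^{-1}+S|F|\ge S^{1/5}|F|^{3/5}$, the mean in (a) is $O(S^{-3/10})$. The
case $k=3$ is the same, because $\bigwedge^3\R^4\cong\R^4$ as representations of
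$\mathrm{SO}(q)$.

For $k=2$, the coordinates $13$ and $23$ of $u(\zeta)w$ are
\[
  W_1(\zeta_1)=w_{13}+(w_{03}+w_{12})\zeta_1+w_{02}\zeta_1^2,\qquad
  W_2(\zeta_2)=w_{23}+(w_{03}-w_{12})\zeta_2+w_{01}\zeta_2^2 .
\]
Thus $|a_Su(\zeta)w|\gg S^{-1}+S|W_1(\zeta_1)|+S|W_2(\zeta_2)|$. One of the polynomials,
say $W_1$, has coefficient norm $\|W_1\|\asymp1$. For $s=\frac34$ and $s=1$ it follows that
\begin{equation}\label{eq:onestep}
  \int\big(S^{-1}+S|W_1(\zeta_1)|\big)^{-s}\,d\zeta_1\ll S^{s-1}.
\end{equation}

Suppose that $w$ represents a plane containing $y$. The four relations $y\wedge w=0$ give
\begin{align*}
  q(y)\,w_{01}&=y_0y_1(w_{03}+w_{12})-y_0^2w_{13}-y_1^2w_{02},\\
  q(y)\,w_{23}&=y_2y_3(w_{03}+w_{12})-y_2^2w_{13}-y_3^2w_{02},\\
  q(y)(w_{03}-w_{12})&=(y_0y_3+y_1y_2)(w_{03}+w_{12})-2y_0y_2w_{13}-2y_1y_3w_{02}.
\end{align*}
Hence $|q(y)|\,\|W_2\|\ll|y|^2\|W_1\|$, and by symmetry the same holds with $W_1,W_2$
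exchanged. If $|q(y)|\ge|y|^2/S$, we conclude that $\|W_2\|\gg1/S$. Then
\begin{equation}\label{eq:gain}
  \int\frac{d\zeta}{|a_Su(\zeta)w|}
  \ll\int\big(S^{-1}+S|W_1|\big)^{-3/4}d\zeta_1\int\big(S|W_2|\big)^{-1/4}d\zeta_2
  \ll S^{-1/4}.
\end{equation}

A general time interval of length $\tau$ splits into $O(\log(2+\tau))$ steps of the kind
just treated. Each step loses a constant, for a total factor $(2+\tau)^C$. This gives (a).
For (b), take a first step of length $\sigma$ and use \eqref{eq:gain}; in the later steps
use \eqref{eq:onestep} with $s=1$.
\end{proof}

The next lemma is the only place where $\alpha\ne2$ is used.

\begin{lemma}[Planes and quadrics]\label{lem:planes}
\leavevmode
\begin{enumerate}
\item No nonzero quadratic form vanishes on $f(U)$.
\item A nontrivial rational plane $\Pi$ of height $H$ satisfies
$\E|\Pi|_n^{-1}\ll H^6K^{-1/10}$.
\item The trivial planes satisfy $|\Pi_l|_n\gg K^{-1}+K(\xi_l-1)^2$.
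\end{enumerate}
\end{lemma}

\begin{proof}
Let a plane $\Pi$ meet $\{v_1=1\}$ in a line $v(s)$ with unit velocity $v'$. Consider the
part of the line in a fixed compact box of the positive orthant. Put
$\varphi(s)=\Phi(v(s))$ and $\rho_l=v_l'/v_l$. With the signs of $\Phi$,
\[
  \varphi^{(k)}(s)=\alpha(\alpha-1)\cdots(\alpha-k+1)\sum_l\pm v_l^\alpha\rho_l^k ,
\]
and the prefactor is nonzero for $0\le k\le3$. Group the indices $l$ by the value of
$\rho_l$; there are at least two groups. If these four derivatives vanish, then by
Vandermonde $\sum\pm v_l^\alpha=0$ over each group. The groups are then two pairs of
opposite signs, with equal coordinates in each pair, and $\Pi$ is trivial.

(a) Suppose $P\ne0$ vanishes on $f(U)$. The cone is curved, so $\nabla P\ne0$ on an open
piece of it, and there the cone coincides locally with $\{P=0\}$. At a point $f$ of this
piece take $f_1=g^{-1}e_1$. Then $\Phi(f+sf_1)=O(s^3)$, so the quadratic polynomial
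$P(f+sf_1)$ is $O(s^3)$ and vanishes identically. Hence $\Phi$ vanishes near $f$ on the
plane spanned by $f,f_1$, which must be trivial. But two planes cannot cover an open piece
of the cone.

(b) Each difference $\rho_l-\rho_{l'}$ is comparable to a Pl\"ucker coordinate of $\Pi$
divided by $H$, so it is zero or of modulus $\gg1/H$. Some group has
$|\sum\pm v_l^\alpha|\gg1/H$. This is clear unless the groups are two pairs of opposite
signs. In that case the ratio $v_l/v_{l'}$ within each pair is a quotient of two Pl\"ucker
coordinates, and one of the two ratios is not $1$. Lagrange interpolation now gives
$\max_{k\le3}|\varphi^{(k)}(s)|\gg H^{-4}$ everywhere. Split the segment into $O(H^4)$
intervals, on each of which one of these derivatives stays $\gg H^{-4}$. It follows that
$\{|\varphi|\le\delta\}$ has length $O(H^6\delta^{1/3})$.

Let $d(\xi)$ be the distance from $f(\xi)$ to $\Pi$. If $d(\xi)\le\delta$, with $\delta$
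small, then $f(\xi)$ is within $O(\delta)$ of a segment of length $\delta$ on which
$\varphi\ll\delta$. Hence $|\{d\le\delta\}|\ll H^6\delta^{4/3}$. With $w=g(\xi)\Pi/H$ we
have $d\asymp|w_{12}|+|w_{13}|+|w_{23}|$, so $|\Pi|_n\gg K^{-1}+d$. The region
$d\le K^{-2/5}$ therefore contributes $O(H^6K^{-2/15})$ to the mean. Elsewhere
$|\Pi|_n^{-1}\ll K^{1/10}|\Pi|_n^{-3/4}$, and Lemma~\ref{lem:expand}(a) with $t=0$ applies.

(c) By symmetry take $l=1$. Let $v=(1,1,0,0)$, $v'=(0,0,1,1)$ and $w=g(\xi)(v\wedge v')$.
The vector $v^*=y_3(v')v-y_3(v)v'$ has coordinates $(w_{03},w_{13},w_{23},0)$. Its length is
at least $|y_3(v)|\asymp|\xi_1-1|$. It lies in $\Pi_1$, so its angle with the line
$\R f(\xi)$ is $\gg|\xi_1-1|$. Thus $|w_{13}|+|w_{23}|\gg(\xi_1-1)^2$.
\end{proof}

\subsection*{Height functions}
Let $\mu_1\le\dots\le\mu_4$ be the successive minima of $\Lambda_t(\xi)$. Put
\[
  \hh_k(t)=(\mu_1\cdots\mu_k)^{-1},\qquad \gm_k(t)=\big(\hh_{k-1}(t)\,\hh_{k+1}(t)\big)^{1/2}.
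\]
Then $\hh_0=1$, $\hh_4\asymp1$ by Minkowski's theorem, and
$\hh_k^2/\gm_k^2=\mu_{k+1}/\mu_k$.

By Lemma~\ref{lem:model}, the norm $|\cdot|_t$ on $\R^4$ changes by at most a constant
factor $C_0$ when $\xi$ moves within its $t$-square or $t$ changes by $1$. Say that there is
a \emph{$k$-gap} at $(\xi,t)$ if $\mu_{k+1}>C_1\mu_k$. Here $C_1>C_0^2$ is so large that
there are no gaps at time $0$. At a $k$-gap, the span of the integer vectors attaining the
first $k$ minima is unaffected by such a change of norm.

Call a $t$-square $B$ \emph{new} (for $k$) if one of its points has a $k$-gap at time $t$
and none at time $t-1$. Let $\Pi_B$ be the span just described. Throughout a new square
$\mu_{k+1}\asymp\mu_k$, so
\begin{equation}\label{eq:birth}
  |\Pi_B|_t^{-1}\asymp\hh_k(t)\asymp\gm_k(t).
\end{equation}
Let $Y_{k,t}=|\Pi_B|_n^{-1}$ on each new $t$-square $B$, and $Y_{k,t}=0$ elsewhere. If there
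is a gap at time $n$, follow it back to the time at which it opened. This gives
\begin{equation}\label{eq:trace}
  \hh_k(n)\ll\gm_k(n)+\max_{1\le t\le n}Y_{k,t}.
\end{equation}

\begin{lemma}[Moments]\label{lem:moments}
The means of $\hh_1(t)^{3/2}$, $\hh_3(t)^{3/2}$ and $\gm_2(t)^{3/2}$ are bounded uniformly
in $t$.
\end{lemma}

\begin{proof}
Let $m_k=\max_{t\le n}\E\hh_k(t)^{s_k}$. By \eqref{eq:birth} and
Lemma~\ref{lem:expand}(a), $\E Y_{k,t}^{s_k}\ll2^{-(n-t)/5}\E\gm_k(t)^{s_k}$. Insert this in
\eqref{eq:trace}, and argue in the same way at all earlier times. We obtain
$m_k\ll\max_{t\le n}\E\gm_k(t)^{s_k}$. Hence $m_1,m_3\ll m_2$ and, by H\"older's inequality,
$m_2\ll(m_1m_3)^{1/4}$. So $m_2\ll m_2^{1/2}$, and all three are bounded independently of
$n$.
\end{proof}

We still need the first moment of $\hh_2$. By Lemma~\ref{lem:expand}(b), the only
obstruction comes from planes on which $q$ almost vanishes. The next lemma shows that these
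are rare.

\begin{lemma}[Almost null vectors]\label{lem:null}
Let $2^{-t/2}\le\theta\le1$. Let $\mathcal N(t,\theta)$ be the set of $\xi$ for which some
shortest nonzero $y\in\Lambda_t(\xi)$ has $|q(y)|\le\theta|y|^2$. Then
$|\mathcal N(t,\theta)|\ll\theta^c$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ is small. Let $R\asymp\theta^{-\epsilon}$ be a power of $2$. The
exponents in the factors $R^{O(1)}$ below are absolute, and we choose $\epsilon$ so small
that all these factors are at most $\theta^{-1/4}$. Put $S=R^{20}$ and $t'=t-\log_2S$.

By Lemma~\ref{lem:moments}, the set $\mathcal S=\{\hh_1(t')>R\}$ has measure $O(R^{-3/2})$.
Off $\mathcal S$, the lattice $\Lambda_{t'}(\xi)$ has a reduced basis whose matrix and
inverse matrix have norm at most $R^{O(1)}$.

For a quadratic form $P$ let $P_\xi=P\circ G_{t'}(\xi)^{-1}$, and let $\delta_P(\xi)$ be the
distance from $P_\xi$ to $\R q$ in the Euclidean norm of the coefficients. Let $\mathcal P$
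be the set of primitive integral forms, taken up to sign, with $|\det P|\le R^{C_2}$, where
$C_2$ is a large absolute constant. Put
$\mathcal G=\bigcup_{P\in\mathcal P}\{\delta_P\le\theta^{3/4}\}$. The lemma follows from the
next two steps.

\emph{Step 1 (a $t'$-square $B$ containing a point $\xi_0\notin\mathcal S\cup\mathcal G$ has
$|\mathcal N(t,\theta)\cap B|\ll R^{-1/4}|B|$).}
Shortest vectors have length $O(1)$, and $S^22^{-t'}\le R^{60}\theta^2\le\theta$. By
Lemma~\ref{lem:model}, every $\xi\in\mathcal N(t,\theta)\cap B$ therefore gives a nonzero
$y\in\Lambda_{t'}(\xi_0)$ with
\begin{equation}\label{eq:witness}
  |a_Su(\zeta)y|\ll1,\qquad |y|\ll S,\qquad |q(y)|\ll\theta .
\end{equation}
Let $\mathcal K$ be the space of quadratic forms vanishing at all these $y$. In a reduced
basis, $\mathcal K$ is defined by linear equations with integer coefficients of size
$R^{O(1)}$, and $q$ satisfies them up to $O(\theta)$. By Cramer's rule $q$ is within
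$R^{O(1)}\theta$ of $\mathcal K$. In particular $\mathcal K\ne0$. If $\mathcal K$ were a
line, it would be spanned by a primitive integral form with coefficients at most
$R^{O(1)}$ in that basis, and this would put $\xi_0$ in $\mathcal G$. So
$\dim\mathcal K\ge2$, and $\mathcal K$ contains a unit form $q'$ orthogonal to $q$.

Only multiples of $q$ vanish at all the points $u(-\zeta)e_0$. Hence the polynomial
$q'(u(-\zeta)e_0)$, of degree at most $4$, has norm $\gg1$. If $|y|>R$ in
\eqref{eq:witness}, then $y=y_0u(-\zeta)e_0+O(1)$ with $|y_0|\gg R$, so this polynomial is
$O(1/R)$ at $\zeta$. That happens on a proportion $O(R^{-1/4})$ of $B$. There are $O(R^8)$
lattice vectors with $|y|\le R$. For each of them the last coordinate of $u(\zeta)y$, a
polynomial of degree at most $2$ and norm at least $1/R$, must be $O(1/S)$. These vectors
account for a proportion $O(R^8(R/S)^{1/2})=O(R^{-3/2})$ of $B$.

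\emph{Step 2 ($|\mathcal G|\ll\theta^c$).}
Suppose that $\xi\notin\mathcal S$, $P\in\mathcal P$ and $\delta_P(\xi)\le\theta^{1/2}$. The
bound on $\det P$ shows that $P_\xi$ has norm at most $R^{O(1)}$. If $P'$ is a second such
form, the integer coefficient vectors of $P$ and $P'$ in a reduced basis have exterior
product of norm at most $R^{O(1)}\theta^{1/2}<1$. So $P=\pm P'$. Thus the sets
$\{\delta_P\le\theta^{1/2}\}\setminus\mathcal S$, for $P\in\mathcal P$, are pairwise
disjoint.

For each $P$ take the maximal dyadic squares $B$ on which $\delta_P\le\theta^{1/2}$. They
cover $\{\delta_P\le\theta^{3/4}\}$. The coefficient of $y_0^2$ shows that
$\delta_P(\xi)\ge|P(f(\xi))|$. Hence $\sup_U\delta_P\gg1$ by Lemma~\ref{lem:planes}(a), and
$B\ne U$. The function $\delta_P$ is the norm of a vector with entries in $\mathcal V$.
Applying \eqref{eq:good} to the parent of $B$ gives
\[
  |B\cap\{\delta_P\le\theta^{3/4}\}|\ll\theta^c|B|.
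\]
The squares at least half covered by $\mathcal S$ have a union of measure at most
$2|\mathcal S|$. For the remaining pairs $(P,B)$, disjointness gives $\sum|B|\le2$.
Therefore $|\mathcal G|\ll|\mathcal S|+\theta^c$.
\end{proof}

\begin{lemma}[Uniform integrability]\label{lem:UI}
For every measurable $E\subseteq U$,
\[
  \int_E\max_k\hh_k(n)\ll|E|^c+K^{-1/25}+\sum_{l=1,2}\int_E\frac{K}{1+K^2(\xi_l-1)^2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments}, H\"older's inequality and \eqref{eq:trace}, only
$\max_tY_{2,t}$ remains to be treated.

Suppose $t<n/200$. Since $\mu_1\mu_2\ll1$, the plane $\Pi_B$ has height
$O(2^t)=O(K^{1/200})$. There are $O(K^{6/200})$ planes of such height. By
Lemma~\ref{lem:planes}, the nontrivial ones contribute $O(K^{12/200-1/10})=O(K^{-1/25})$,
and the trivial ones give the last term.

Suppose $t\ge n/200$. Put $\tau=n-t$ and $\sigma=\min(\tau,\floor{t/2})\ge\tau/400-1$. On a
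new square $B$, every shortest vector of $\Lambda_t(\xi)$ lies in $G_t(\xi)\Pi_B$. So either
Lemma~\ref{lem:expand}(b) applies at some $\xi_0\in B$, or
$B\subseteq\mathcal N(t,2^{-\sigma})$. In the second case we iterate \eqref{eq:onestep}
with $s=1$, which gives the same bound without the factor $2^{-\sigma/4}$. By
\eqref{eq:birth} and Lemmas~\ref{lem:moments} and~\ref{lem:null},
\[
  \E Y_{2,t}\ll(2+\tau)^C\Big(2^{-\sigma/4}\,\E\gm_2(t)
  +\int_{\mathcal N(t,2^{-\sigma})}\gm_2(t)\Big)\ll2^{-c\tau}.
\]
Also $Y_{2,t}\ll2^\tau\gm_2(t)$ pointwise. Thus
$\int_EY_{2,t}\ll\min(2^{-c\tau},2^\tau|E|^{1/3})$, and the sum over $\tau$ is bounded by a
constant times a positive power of $|E|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Nonzero values of $|v_1-v_2|$ are $\gg1$, so we may assume $\eta\gg1/K$. Any saving of a
power of $K$ is then acceptable.

If $|v_1-v_2|\le K^{1/4}$, then also $|v_3-v_4|\ll K^{1/4}$. Fix these two differences and
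$v_3$. As a function of $v_1$, the quantity $\Phi(v)$ then has derivative of modulus
$\gg K^{\alpha-2}$, leaving $O(1)$ choices. This gives $O(K^{3/2})$ solutions.

To any other solution attach $\xi=(v_2/v_1,v_3/v_1)$. Then $v=v_1f(\xi)+O(1/K)$, so
$|v|_n\ll1$ throughout the $n$-square $B$ containing $\xi$. A translate of $\Lambda_n$ has
$O(\prod_k(1+1/\mu_k))=O(\max_k\hh_k(n))$ points in a ball of bounded radius. Hence the
number of solutions attached to $B$ is $O(K^2\int_B\max_k\hh_k(n))$. All these squares lie
in a set $E=\{cK^{-3/4}\le|\xi_1-1|\le C\eta\}$. By Lemma~\ref{lem:UI}, the total is
$O(K^2(\eta^c+K^{-1/25}+K^{-1/4}+\eta))$.
\end{proof}

\section{A martingale over the scales}\label{sec:mart}

We return to $x\in[X,2X]$. In this section $H$ is fixed and constants may depend on it. We
sort the terms of $Z_H$ and $Z_H'$ by their speed of oscillation.

For an integer $0\le r\le\frac15\log_2X$, let $F_r$ be the sum of the terms of direct type
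with $4^r\le(m+\beta_\pm)/h^2<4^{r+1}$. For $\frac15\log_2X<r\le\frac13\log_2X$, let $F_r$ be
the sum of the terms of dual type with $X8^{-r-1}<n\le X8^{-r}$. By \eqref{eq:MV},
$\sum_rF_r$ differs from $Z_H+Z'_H$ by $O(1)$ in norm. Each block has the form
\begin{equation}\label{eq:block}
  F_r(x)=\im\sum_\iota z_\iota e(\omega_\iota\phi(x)),\qquad z_\iota\ll K^{-1/2},
\end{equation}
with the following data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccccc}
 & \iota & \phi(x) & \omega_\iota & v_\iota & K & \alpha\\\hline
\text{direct} & (\pm,h,m) & x & h\lambda_\pm(m) & (H!)^2(m+\beta_\pm)/h^2 & 4^r & -1/2\\
\text{dual} & n & X^{1/3}x^{2/3} & 3(n/4X)^{1/3} & n & X8^{-r} & 1/3
\end{array}
\]
The numbers $v_\iota\asymp K$ lie in finitely many fixed cosets of $\Z$, and each value
occurs $O(1)$ times. For a factor $\Omega$ depending only on the type, $H$ and $X$,
\begin{equation}\label{eq:freq}
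  \omega_\iota=\Omega v_\iota^\alpha(1+O(K^{-2}))\asymp2^{-r},\qquad X2^{-r}\ge K^2 .
\end{equation}
The last inequality holds for both types because we divided the sum at $X^{2/5}$.

Call two indices of a block \emph{twins} if they have the same $v$ and, in the direct case,
the same $h$. Twins have equal frequencies. Indeed, distinct twins exist only for $p=0$,
where $\lambda_+(m)=\lambda_-(m)$, and for $p=1$, where $\lambda_+(m)=\lambda_-(m+1)$. Put
\[
  \gamma_r=\tfrac12\sum_{\iota,\iota'\text{ twins}}z_\iota\overline{z_{\iota'}} .
\]

\begin{proposition}[Central limit theorem for blocks]\label{prop:clt}
Allow arbitrary coefficients $z_\iota\ll K^{-1/2}$ in \eqref{eq:block}. Suppose that
$Q=Q(X)\to\infty$, $Q\le\frac13\log_2X$ and $Q^{-1}\sum_{r\le Q}\gamma_r\to\gamma$. Then
$Q^{-1/2}\sum_{r\le Q}F_r\Rightarrow\Gauss(0,\gamma)$.
\end{proposition}

\begin{proof}
Set $F_r=0$ for $r>Q$ and $F=\sum_rF_r$. Let $\E_s$ be conditional expectation on the
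partition of $[X,2X]$, by repeated halving, into intervals of length in $[2^s,2^{s+1})$.

For $f=\sum z\,e(\omega\phi)$ put $\tilde f=\sum z\,e(\omega\phi)/\omega$. For $q=2,4$ and
$0<\delta\le1$,
\begin{equation}\label{eq:cond}
  \|f-\E_sf\|_q\ll2^s\|f'\|_q,\qquad
  \|\E_sf\|_q\ll\delta^{1/2}\|f\|_q+\delta^{-1}2^{-s}\|\tilde f\|_q .
\end{equation}
The first bound is Poincar\'e's inequality. For the second, multiply $f$ on each interval by
a trapezoidal cutoff whose sloping parts have relative length $\delta/2$. Integrate by
parts, and estimate the remainder by H\"older's inequality.

\emph{Step 1 (one block).} Apply \eqref{eq:MV}, in the variable $\phi(x)$, to the square of
the sum in \eqref{eq:block}. By \eqref{eq:freq}, the inequality
$|\omega_1-\omega_2-\omega_3+\omega_4|\le1/X$ implies
$v_1^\alpha-v_2^\alpha-v_3^\alpha+v_4^\alpha\ll K^{\alpha-2}$. This has $O(K^2)$ solutions
with $v_1=v_2$, and $O(K^2)$ others by Proposition~\ref{prop:count}. Hence
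$\|F_r\|_4\ll1$. The coefficients were arbitrary, so the same argument bounds the
derivative and the primitive. By \eqref{eq:cond},
\[
  \|F_r-\E_sF_r\|_4\ll2^{s-r}\quad(s\le r),\qquad
  \|\E_sF_r\|_4\ll2^{(r-s)/4}\quad(s>r).
\]
Summing over $r$ gives
\begin{equation}\label{eq:approx}
  \Big\|\E_sF-\sum_{r\ge s}F_r\Big\|_4\ll1 .
\end{equation}

\emph{Step 2 (products of blocks).} Fix $\ell,k\ge1$. For $|r-r'|<\ell$ put
$G_{r,r'}=F_rF_{r'}-\mathbf 1_{r=r'}\gamma_r$. We claim that
\begin{equation}\label{eq:product}
  \|\E_{r+k}G_{r,r'}\|_2\ll_\ell2^{-ck}
\end{equation}
for all but $O_{k,\ell}(1)$ pairs $(r,r')$. We may therefore assume that both blocks have
the same type, that $K$ is large in terms of $k,\ell$, and, in the direct case, that
$K^{5/2}/X$ is small in terms of $k,\ell$. Put $\eta=2^{-k/2}$. The product $F_rF_{r'}$ has
frequencies $\pm\omega_\iota\pm\omega_{\iota'}$, which we sort into three classes.

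The first class consists of the sums, and of the differences with
$|v_\iota-v_{\iota'}|>\eta K$. These frequencies have modulus $\gg_\ell\eta2^{-r}$. By the
count in Step~1, their total $f$ has $\|f\|_2\ll_\ell1$ and
$\|\tilde f\|_2\ll_\ell2^r/\eta$. So \eqref{eq:cond} gives
$\|\E_{r+k}f\|_2\ll_\ell2^{-k/8}$.

The second class consists of the differences with $0<|v_\iota-v_{\iota'}|\le\eta K$. Their
total has mean square $O_\ell(\eta^c)$, by \eqref{eq:MV} and Proposition~\ref{prop:count}.

The third class consists of the differences with $v_\iota=v_{\iota'}$, so that $r=r'$. Twins
contribute the constant $\gamma_r$. The other pairs are direct and have $h\ne h'$. The
equation $v_\iota=v_{\iota'}$ then forces $p$ to be rational, so $\kappa\ne0$. With
$\tilde v=(m+\beta_\pm)/h^2$, \eqref{eq:lambda} gives
\[
  \omega_\iota-\omega_{\iota'}=\kappa(h^{-4}-h'^{-4})\,\tilde v^{-5/2}+O(K^{-7/2}).
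\]
For fixed $h,h'$ and signs there are $O(K)$ such pairs, and $O(1+K^{7/2}/X)$ of their
frequencies lie in any interval of length $1/X$. So their total has mean square
$O(K^{-1}+K^{5/2}/X)$. This proves \eqref{eq:product}.

\emph{Step 3 (the sum of squares).} Let $Y_b=\sum_{b\ell\le r<(b+1)\ell}F_r$ for
$0\le b\le Q/\ell$. Then $\sum_bY_b^2-\sum_{r\le Q}\gamma_r$ is a sum of $O(\ell Q)$ terms
$G_{r,r'}$. Outside the exceptional pairs, \eqref{eq:cond} and \eqref{eq:product} show that
$G_{r,r'}$ is within $O_\ell(2^{-ck})$ in $L^2$ of $(\E_{r-k}-\E_{r+k})G_{r,r'}$. Two of the
latter functions are orthogonal when their values of $r$ differ by at least $2k$. Hence
\[
  \Big\|\sum_bY_b^2-\sum_{r\le Q}\gamma_r\Big\|_2
  \ll_\ell(kQ)^{1/2}+2^{-ck}Q+O_{k,\ell}(1).
\]
Since $k$ is arbitrary, $Q^{-1}\sum_bY_b^2\to\gamma$ in $L^2$ for each fixed $\ell$. This
remains true if $\ell\to\infty$ slowly enough. Choose such an $\ell$ with $\ell^3=o(Q)$.

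\emph{Step 4 (the martingale).} Taken in order of decreasing $b$, the functions
$D_b=\E_{b\ell}F-\E_{(b+1)\ell}F$ are martingale differences. By \eqref{eq:approx},
$\|D_b-Y_b\|_4\ll1$ and $\|F-\sum_bD_b\|_4\ll1$, uniformly in $\ell$. Cauchy--Schwarz now
gives $\|\sum_b(D_b^2-Y_b^2)\|_1\ll Q/\sqrt\ell$. Therefore
\[
  Q^{-1}\sum_bD_b^2\to\gamma\ \text{ in }L^1,\qquad
  Q^{-2}\sum_b\E D_b^4\ll\ell^3/Q\to0 .
\]
We apply McLeish's theorem \cite[Theorem~2.3]{McL}: if the largest term of a martingale
difference array tends to $0$ in $L^2$, and the sum of squares tends to $\gamma$ in
probability, then the sum converges to $\Gauss(0,\gamma)$. Both conditions hold for
$D_b/\sqrt Q$.
\end{proof}

\section{Proof of the Gaussian law}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute $\sum_r\gamma_r$. The direct blocks give
\[
  \frac12\cdot\frac{2(1+\mathbf 1_{p\in\{0,1\}})}{16\pi^2}
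  \sum_{h\le H}\frac1{h^2}\cdot\frac25\log X+O_H(1).
\]
As $H\to\infty$, the coefficient of $\log X$ tends to the first term of \eqref{eq:sigma}.

For the dual blocks, expand $|\chi_H(n)|^2$. The pair $h,h'$ occurs when
$n=\operatorname{lcm}(h,h')^2k$. Then $\nu=b^2k$ and $\nu'=a^2k$, where $h/h'=a/b$ in lowest
terms. The mean of $e(k(a^2\beta_{\epsilon'}-b^2\beta_\epsilon))$ over $k$ is $1$ if
$b^2\beta_\epsilon-a^2\beta_{\epsilon'}\in\Z$, and $0$ otherwise. Thus $|\chi_H(n)|^2$ has
mean value
\[
  \mathcal M_H=\sum_{h,h'\le H}\frac{(-1)^{h+h'}\varrho_p(h,h')}{\operatorname{lcm}(h,h')^2}\ge0 ,
\]
and the dual blocks give
\[
  \Big(\frac12\cdot\frac1{16\pi^2}\cdot\frac23\cdot\frac25\,\mathcal M_H+o(1)\Big)\log X
  =\Big(\frac{\mathcal M_H}{120\pi^2}+o(1)\Big)\log X .
\]
The series $\mathcal M_\infty$ converges absolutely. By Proposition~\ref{prop:clt},
$(Z_H+Z'_H)/\sqrt{\log X}$ tends to a centred normal law, whose variance tends to
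$\sigma^2(p)\ge\frac1{240}$ as $H\to\infty$. Proposition~\ref{prop:two} now gives the limit
law for $x\in[X,2X]$. Splitting $[0,X]$ into dyadic intervals gives it for $x\in[0,X]$.

If $p$ is irrational, $\varrho_p(h,h')$ is $2$ for $h=h'$ and $0$ otherwise. Then
$\mathcal M_\infty=\pi^2/3$ and $\sigma^2(p)=\frac1{240}+\frac1{360}=\frac1{144}$.

If $p\in\{0,1\}$, then $\beta_+$ and $\beta_-$ are congruent modulo $1$ to the same one of
$\pm\frac14$. So $\varrho_p(h,h')$ is $4$ when $a,b$ are both odd, and $0$ otherwise. Hence
\[
  \mathcal M_\infty=4\cdot\frac{\pi^2}6\sum_{\substack{a,b\text{ odd}\\\gcd(a,b)=1}}\frac1{a^2b^2}
  =4\cdot\frac{\pi^2}6\cdot\frac{(\pi^2/8)^2}{\pi^4/96}=\pi^2 ,
\]
and $\sigma^2(p)=\frac1{120}+\frac1{120}=\frac1{60}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sieves}]
Use the paths $(0,\floor{\sqrt\pi x})$ and $(\floor{2x/\sqrt\pi},0)$. By \ref{P:Li},
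\[
  t_n-\frac{n^2}\pi=\frac{2n}{\sqrt\pi}\,\Delta_{0,n-1}+O(n),\qquad
  f_n-\frac{\pi n^2}4=\sqrt\pi\,n\,\Delta_{n-1,0}+O(n).
\]
Since $\log n/\log X\to1$ in probability, the result follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
Put $X=\sqrt V$. By \ref{P:Li}, the law of $(i,j)$ is within $o(1)$ in total variation of
the law of the integer part of a uniform point in the triangle
\[
  \big\{\big(2(1-p)x/\sqrt\pi,\ p\sqrt\pi x\big):\ 0\le p\le1,\ 0\le x\le X\big\}.
\]
The Jacobian is $2x$. So $p$ is uniform, and $x$ is independent of $p$ with density
$2x/X^2$. By subtraction, Theorem~\ref{thm:main} holds for $x$ uniform in $[aX,X]$, for each
fixed $a<1$. Our density is a mixture of these uniform laws. For every irrational $p$ the
conditional law of $\Delta/\sqrt{\log X}$ therefore tends to $\Gauss(0,\frac1{144})$, and
dominated convergence removes the conditioning. Finally,
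$\pi i+2j-2\sqrt{\pi M}=-2\sqrt\pi\,\Delta_{i,j}-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Parametrise the row or column as in Corollary~\ref{cor:sieves}. A shift by $d$ cells becomes
a shift of $x$ by a constant $y\asymp d$. It suffices to treat $x\in[X,2X]$. Since
$x+y\le2X$ with probability $1-o(1)$, \eqref{eq:lin} holds at both $x$ and $x+y$. Subtract
the two formulas.

The blocks with $D>\log^{10}X$ contribute $O_P(1)$, by Step~1 of
Proposition~\ref{prop:two}. By \eqref{eq:shift}, any other block with $K\ge y^2$ has norm
\[
  \ll D^{1/2}\big((y/\sqrt K)^{1/2}+K^{-1/6}\big),
\]
and these norms sum to $O(1)$ because $y\ll X^{1/5}$. In the remaining $O(\log y)$ blocks,
Step~2 of the same proposition replaces $\psi$ by $\psi_H$ at a cost
$O((\log y/H)^{1/2})+O_H(1)$.

Up to $O_H(1)$ in norm, we are left with the direct blocks $F_r$ for
$r\le\log_2y-O(1)$, with $z_\iota$ multiplied by $e(y\omega_\iota)-1$. For these,
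\[
  \sum_r\gamma_r=\frac1{8\pi^2}\sum_{h\le H}\frac1{h^2}
  \sum_{m\le y^2}\frac{|e(hy\lambda_+(m))-1|^2}m+O_H(1).
\]
For fixed $\epsilon>0$, van der Corput's derivative tests save a power of $K$ in
$\sum e(hy\lambda_+(m))$ over subintervals of $(K,2K]$, whenever
$y^\epsilon\le K\le y^{2-\epsilon}$. So the inner sum is $(4+o(1))\log y$. Apply
Proposition~\ref{prop:clt} and let $H\to\infty$. The limiting variance is
$\frac1{8\pi^2}\cdot\frac{\pi^2}6\cdot4=\frac1{12}$.

By \ref{P:Li}, the spacing law along the row or column is equivalent to
$\Delta_{n+1}-\Delta_n\to0$. Suppose that it held on a set of density one. Then
$\Delta_{n+d}-\Delta_n\to0$ in probability for each fixed $d$, and hence for some
$d\to\infty$ growing slowly enough. This contradicts the limit law.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{The edges}
The variance along a row or column is $12/5$ times the generic variance, and the proof shows
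two causes. The two roundings at each level have the same phase there, which doubles the
variance. In addition, different harmonics resonate in the dual sum, which multiplies that
part by a further $3/2$. This agrees with the observation in \cite{Li} that the largest
deviations occur near the edges. The small constants also explain why the error looks
bounded in computations: at $N=1500$, the value of $\sqrt{(\log N)/144}$ is about $0.23$.

\subsection*{Extreme values}
Our results concern the distribution of $\Delta$ and give no new pointwise upper bound.
Theorems~\ref{thm:main} and~\ref{thm:short} suggest that $\Delta$ behaves like a
logarithmically correlated Gaussian field. That analogy predicts
$\max_{n\le X}|t_n-n^2/\pi|\asymp X\log X$. We have proved neither the upper nor the lower
bound in this prediction.

\end{document}
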